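\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\newtheorem{clm}{Claim}
\newcommand{\Tt}{\mathcal T}\newcommand{\Uu}{\mathcal U}
\newcommand{\Ww}{\mathcal W}\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}\newcommand{\Nn}{\mathcal N}
\newcommand{\CC}{\mathbb C}\newcommand{\es}{\mathbb E}
\newcommand{\core}{\mathfrak C}\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}\newcommand{\ind}{\mathrm{ind}}
\newcommand{\crit}{\mathrm{cr}}\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ex}{\mathrm{ex}}\newcommand{\dom}{\mathrm{dom}}
\newcommand{\room}{\mathrm{room}}\newcommand{\res}{\mathrm{res}}
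\newcommand{\ins}{\trianglelefteq}\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}\newcommand{\conc}{{}^\frown}
\newcommand{\emb}{\hookrightarrow}\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZFC}{\mathsf{ZFC}}\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}

\begin{document}
\title{Comparison of iteration strategies in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in $\ZFC$ that iteration strategies for mice can be compared. Let $P,Q$ be countable pure extender premice with $\lambda$-indexing, and let $\Sigma,\Lambda$ be normal $((2^{\aleph_0})^++1)$-strategies for them with strong hull condensation. Then there are countable trees via $\Sigma$ and $\Lambda$ whose last models have a common initial segment $N$, which is a non-dropping iterate on one side, and on which the two tail strategies agree for all normal trees. The same holds for mice of arbitrary size, and for many mice at once, given correspondingly long strategies.

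Steel's comparison theorem for mouse pairs obtains agreement of this kind from $\AD^+$, by way of an iterable background universe with a Woodin cardinal. Our proof uses neither determinacy nor large cardinals. We deduce that all the weak Dodd-Jensen strategies of a fully iterable countable mouse have a common tail.

Keywords: Inner model; mouse; mouse pair; iteration strategy; comparison; strong hull condensation; normalization.

Mathematics Subject Classification 2020: 03E45, 03E55
\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be mice, given together with iteration strategies. The classical comparison process lines up the extender sequences of $P$ and $Q$. Can one make the strategies line up as well? We show that one can, provably in $\ZFC$, when the strategies have strong hull condensation.

The question presupposes that a strategy for $P$ yields strategies for the iterates of $P$. Schlutzenberg \cite{IS} shows that a normal strategy $\Sigma$ with strong hull condensation does so. If $\Tt$ is via $\Sigma$ and $(N,k)$ is an initial segment of its last model and degree, then normal realization produces a strategy $\Sigma_{\Tt,N,k}$ for $k$-maximal trees on $N$, which we call a \emph{tail} of $\Sigma$.

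\begin{tm}\label{tm:main}
Let $\theta$ be an infinite cardinal, and let $\Omega$ be a regular cardinal such that $\alpha^\theta<\Omega$ for all cardinals $\alpha<\Omega$; for example, $\Omega=(2^\theta)^+$. Let $0<|I|\leq\theta$. For $i\in I$, let $P_i$ be an $m_i$-sound premouse of size $\leq\theta$, where $m_i<\om$, and let $\Sigma_i$ be an $(m_i,\Omega+1)$-strategy for $P_i$ with strong hull condensation.

Then there are $(N,k)$ and trees $\Tt_i$ via $\Sigma_i$, of successor length $<\theta^+$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(N,k)\ins(M^{\Tt_i}_\infty,\deg^{\Tt_i}(\infty))$ for every $i$,
\item for some $i$, equality holds in \textup{(a)} and $b^{\Tt_i}$ does not drop in model or degree, and
\item the tail $(\Sigma_i)_{\Tt_i,N,k}$ is the same for every $i$.
\end{enumerate}
\end{tm}

Here and throughout, premice are pure extender premice with $\lambda$-indexing, and no smallness assumption is made. Clauses (a) and (b) are the conclusion of the usual comparison lemma. The content of the theorem is (c).

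The first consequence concerns the weak Dodd-Jensen strategies of Neeman and Steel \cite{wdj}. Such a strategy $\Sigma_e$ is determined by an enumeration $e$ of the mouse in ordertype $\om$. After iterating, the dependence on $e$ disappears.

\begin{cor}\label{cor:wdj}
Let $\Omega=(2^{2^{\aleph_0}})^+$ and let $M$ be a countable, $m$-sound, $(m,\Omega,\Omega+1)^*$-iterable premouse, where $m<\om$. There are a premouse $N$ and an $(m,\Omega+1)$-strategy $\Gamma$ for $N$, both definable from $M$, such that for every enumeration $e$ of $M$, $N$ is a non-dropping normal iterate of $M$ via $\Sigma_e$, and $\Gamma$ is the corresponding tail of $\Sigma_e$.
\end{cor}

The second consequence recovers comparison in the setting of determinacy. Its hypotheses on $\om_1$ follow from $\AD$.

\begin{cor}[$\ZF$]\label{cor:zf}
Suppose that $\om_1$ is regular and that there is no $\om_1$-sequence of distinct reals. For $i<2$, let $P_i$ be a countable $m_i$-sound premouse and $\Sigma_i$ an $(m_i,\om_1+1)$-strategy for $P_i$ with strong hull condensation, such that the set of reals coding countable trees via $\Sigma_i$ is Suslin. Then the conclusion of Theorem \ref{tm:main} holds, with countable trees.
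\end{cor}

The proof of Theorem \ref{tm:main} has two parts. In the first, we iterate the $P_i$ against the levels of a construction which is guided by the iterates themselves. When all sides offer the same extender, we keep it only if it is \emph{robust}. This is a reflection property of the trees which led to the extender. An extender which is not kept is used on every side. If the process ran for $\Omega$ stages, the usual termination argument would produce an extender which is used on every side and is nevertheless robust. So the process stops.

In the second part we show that robustness makes the tails agree. Let $\Uu$ be a tree of limit length on the common model. Each side converts $\Uu$ into a normal tree on $P_i$. We look for a cofinal branch of $\Uu$ for which \emph{all} of these conversions embed into trees of the construction. By strong hull condensation, any such branch is the one chosen by every tail. So it is enough to prove that such a branch exists, and this we do by an enlargement argument. At no point do we need an iteration strategy for a background universe.

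The theorem has limits which should be stated. It is about pure extender mice and normal trees, in the framework of \cite{IS}; we do not treat hod mice. It also asks for longer strategies than the classical comparison lemma does.

\begin{ques}\ 
\begin{enumerate}[label=--]
\item For two countable premice, do $(\om_1+1)$-strategies suffice in $\ZFC$?
\item Does the method adapt to the least branch hod pairs of \cite{book}?
\item Can strong hull condensation be weakened to inflation condensation?
\end{enumerate}
\end{ques}

Why compare strategies? The outcome of comparing two mice can depend on which strategies are used, and Steel \cite{book,complem} showed that the theory becomes much better behaved when a mouse and its strategy are taken as a single object, a \emph{mouse pair}. His comparison theorem for mouse pairs underlies the analysis of $\mathrm{HOD}$ in models of determinacy, and also \cite{SS,ST}. It is proved from $\AD^+$. Both pairs are iterated into a fully backgrounded construction, in a universe which has a Woodin cardinal, captures both strategies, and has an iteration strategy respecting them. Determinacy provides this universe. As far as we know, no comparison theorem for strategies at this level of generality was available without one. Theorem \ref{tm:main} is the $\ZFC$ counterpart of the pure extender case of Steel's theorem. (His fine structure and iteration trees differ in detail from those of \cite{IS}.) Earlier comparison theorems for strategies, for layered hod mice and relying on branch condensation, are due to Sargsyan \cite{sargsyan} and Sargsyan and Trang \cite{lsa}.

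We borrow several ideas. Tree embeddings and normal realization are due to Schlutzenberg and Steel, and strong hull condensation to Steel. The plan of proving agreement by embedding normalizations into comparison trees is from \cite{book}. Enlargement arguments go back to Martin and Steel \cite{it}; see also \cite[\S9]{cmip}. The term \emph{robust}, and the idea of replacing background extenders with $\Sigma_1$ reflection over countably closed models, come from Jensen's robust extenders \cite{robust}. What is new here is that the comparison trees themselves are reflected, that the required reflection is extracted from the comparison, and that the enlargement argument realizes trees rather than models.

In \S\ref{sec:emb} we recall tree embeddings and normal realization. In \S\ref{sec:sys} we define robust systems, and in \S\ref{sec:con} we construct one. Realizations into a system are developed in \S\ref{sec:real}, and \S\ref{sec:branch} contains the branch existence argument. The results above are deduced in \S\ref{sec:end}.

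\subsection{Terminology}

We follow the notation of \cite{IS}, and cite its arXiv numbering. In particular we use Mitchell-Steel fine structure. All trees are \emph{normal}, that is, $m$-maximal for some $m<\om$, under the $\lambda$-iteration rules. We write $\ind(E)$ for the index of $E$, $\lambda(E)$ for $i_E(\crit(E))$, and $\ex^\Tt_\eps$ for $M^\Tt_\eps|\ind(E^\Tt_\eps)$. The last node of a tree is denoted $\infty$. If $\pi:M\to N$ then $\pi(M)$ means $N$ and $\pi(F^M)$ means $F^N$. An extender is \emph{total} over $M$ iff it measures exactly the subsets of its critical point which lie in $M$.

For $E\in\es_+^M$, the \emph{dropdown sequence} of $(M,E)$ consists of $M$, of $M|\ind(E)$, and of those segments in between whose $\om$th projectum is smaller than that of every shorter segment extending $M|\ind(E)$.

By \emph{$n$-lifting} we always mean nice $n$-lifting, that is, $n$-lifting in the sense of \cite[\S2]{inherit}, cardinal preserving and $\vec p_n$-preserving. Near $n$-embeddings are $n$-lifting.

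The objects $\theta,\Omega,I,P_i,m_i,\Sigma_i$ of Theorem \ref{tm:main} are fixed until \S\ref{sec:end}. A set is \emph{small} iff it lies in $H_{\theta^+}$, and we take $I$ to be small. We use three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item Let $\Tt$ have successor length and $n=\deg^\Tt(\infty)$. For each extender $G$ used in $\Tt$, $\ind(G)$ is a cardinal of $M^\Tt_\infty$ and $\lambda(G)<\rho_n(M^\Tt_\infty)$. Suppose $b^\Tt$ drops in model or degree, for the last time at $\eps+1$. Then $M^\Tt_\infty$ is not $(n+1)$-sound, $M^{*\Tt}_{\eps+1}=\core_{n+1}(M^\Tt_\infty)$, and $i^{*\Tt}_{\eps+1,\infty}$ is the core embedding, with critical point at least $\rho_{n+1}(M^\Tt_\infty)$.

\item An $n$-lifting map is $n'$-lifting for $n'\leq n$, maps $\rho_n$ into $\rho_n$, and preserves $\mathrm r\Sigma_n$ Skolem terms. Hence two $n$-lifting maps from $\mathrm{Ult}_n(M,E)$ to $N$ which agree on $\mathrm{rg}(i_E)\cup\lambda(E)$ are equal.

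\item Let $K$ be an active proper segment of a model of a tree on $P_i$, with $\mu=\crit(F^K)$ and $\rho_\om^K>\mu^{++K}$. Then there is an active $H\pins K$ such that $F^H$ has critical point $\mu$ and is total over $K$.
\end{enumerate}

For (F3), note that $P_i$ is iterable for stacks by \cite[Theorem 9.1]{IS}. So condensation \cite[Theorem 9.3.2]{zeman} holds for its proper segments. Take $n$ large and let $H$ be the $(n+1)$st core of the $\mathrm r\Sigma_{n+1}$-hull of $\mu^{++K}\cup\vec p^{\,K}_{n+1}$ in $K$. Then $H$ projects exactly to the $K$-cardinal $\mu^{++K}$, so $H\pins K$. The statement is first order, so it passes to iterates.

\section{Tree embeddings and normal realization}\label{sec:emb}

\subsection{Tree embeddings}

A tree embedding $\Pi:\Ww\emb\Xx$ \cite[Definition 4.7]{IS} assigns to each node $\eps$ of $\Ww$ an interval $I_\eps=[\gamma_\eps,\delta_\eps]_\Xx$, where $\gamma_\eps=\sup_{\xi<\eps}(\delta_\xi+1)$, and a near $\deg^\Ww(\eps)$-embedding $\pi_\eps:M^\Ww_\eps\to M^\Xx_{\gamma_\eps}$. For $\gamma_\eps\leq^\Xx\delta$ we write $\pi_\eps^\delta$ for $\pi_\eps$ followed by the partial iteration map to $M^\Xx_\delta$, and we put $\om_\eps=\pi_\eps^{\delta_\eps}$. We have $E^\Xx_{\delta_\eps}=\om_\eps(E^\Ww_\eps)$.

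The interval $I_\eps$ may drop in model, but only to images of members of the dropdown sequence of $(M^\Ww_\eps,E^\Ww_\eps)$. The interval of the last node of $\Ww$ does not drop in model. We write $\Pi:(\Ww,\zeta+1)\emb\Xx$ when $\Pi$ is defined only through a node $\zeta$ which is not last. Then $I_\zeta$ may drop as just described, and nothing is required of $E^\Xx_{\delta_\zeta}$.

A strategy $\Sigma$ has \emph{strong hull condensation} iff whenever $\Xx$ is via $\Sigma$ and $\Ww\emb\Xx$, the tree $\Ww$ is via $\Sigma$. We need the following facts, from \cite[4.7, 4.20, 4.22, 4.28, 4.44, 6.4]{IS}.

\begin{enumerate}[label=(E\arabic*)]
\item $\Pi$ is determined by the $\delta_\eps$. We have $\xi<^\Ww\eps$ iff $\gamma_\xi<^\Xx\gamma_\eps$, and then $(\xi,\eps]_\Ww$ drops in model iff $(\gamma_\xi,\gamma_\eps]_\Xx$ does. If $\xi=\pred^\Ww(\eps+1)$ then $\pred^\Xx(\gamma_{\eps+1})\in I_\xi$, and $\pi_\xi^{\gamma_{\eps+1}}=\pi_{\eps+1}\circ i^{*\Ww}_{\eps+1}$, with domain $M^{*\Ww}_{\eps+1}$.

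\item $\pi_{\eps+1}$ agrees with $\om_\eps$ on $\ex^\Ww_\eps$. If $\zeta>\eps$ then $\pi_\zeta$ and $\om_\zeta$ agree with $\om_\eps$ below $\lambda(E^\Ww_\eps)$, and $\pi_\zeta(\ind(E^\Ww_\eps))\geq\ind(E^\Xx_{\delta_\eps})$.

\item Suppose $\Pi$ is defined exactly through $\zeta$. Then $I_\zeta$ can be shortened, or prolonged along any branch obeying the restriction on drops. If $\om_\zeta(E^\Ww_\zeta)=E^\Xx_{\delta_\zeta}$ then $\Pi$ extends to $\zeta+1$, with $I_{\zeta+1}=\{\delta_\zeta+1\}$.

Suppose instead that $\Ww$ has limit length, $c$ is a cofinal branch of $\Ww$, and $\gamma^*=\sup_\eps\gamma_\eps$ is a node of $\Xx$ with $\gamma_\eps<^\Xx\gamma^*$ for cofinally many $\eps\in c$. Then $\Pi$ extends to $\Ww\conc c$, by taking the direct limit, with last interval $\{\gamma^*\}$.

\item Tree embeddings compose. The maps $\eps\mapsto\gamma_\eps$ and $\eps\mapsto\delta_\eps$, and the maps $\pi_\eps$ and $\om_\eps$, of $\Theta\circ\Xi$ are the evident compositions.

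\item Let $\pi:H\to H_\chi$ be elementary, with $H$ transitive and $\pi$ the identity on $P_i\cup\{P_i\}$. If $\pi(\bar\Tt)=\Tt$ is a tree on $P_i$, then $\delta_\eps=\pi(\eps)$ defines a tree embedding $\bar\Tt\emb\Tt$, with $\om_\eps\subseteq\pi$.
\end{enumerate}

The next lemma is a variant of the factor lemma of \cite{SS}.

\begin{lem}\label{lem:factor}
Let $\Xi:\Ww\emb\Ww'$ and $\Pi:\Ww\emb\Xx$. Let $\xi'=\delta^\Xi_\xi$. Suppose that $I^\Xi_{\xi+\iota}=\{\xi'+\iota\}$ for $\iota>0$, that every node of $\Ww'$ above $\xi'$ has this form, and that $I^\Pi_\eps$ does not drop in model for $\eps\geq\xi$. Let $\Theta:\Ww'\rest(\xi'+1)\emb\Xx$ satisfy
\[\delta^\Theta_{\delta^\Xi_\eps}=\delta^\Pi_\eps\quad\text{for all }\eps\leq\xi.\]
Then setting $I^\Theta_{\xi'+\iota}=I^\Pi_{\xi+\iota}$ for $\iota>0$ extends $\Theta$ to a tree embedding $\Ww'\emb\Xx$, and $\Theta\circ\Xi=\Pi$.
\end{lem}

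\begin{proof}
By (E1), $I^\Xi_\xi$ does not drop in model, since $I^\Pi_\xi$ does not. We proceed by induction on $\iota$. Suppose $\Theta$ has been extended through $\xi'+\iota$. Through $\xi+\iota$, the embeddings $\Theta\circ\Xi$ and $\Pi$ have the same $\delta$'s, so they are equal. Therefore $\om^\Theta_{\xi'+\iota}$ sends $E^{\Ww'}_{\xi'+\iota}$ to $\om^\Pi_{\xi+\iota}(E^\Ww_{\xi+\iota})$, which is the extender used by $\Xx$ at $\delta^\Pi_{\xi+\iota}$. By (E3) we can extend $\Theta$ to the next node and prolong the new interval as specified.

For limit $\iota$, the branch to $\xi'+\iota$ is generated by the nodes $\gamma^\Xi_\eps$ with $\eps<^\Ww\xi+\iota$. These are sent by $\Theta$ to the nodes $\gamma^\Pi_\eps$, so again (E3) applies.
\end{proof}

A segment of a model of $\Ww$ can have an image in $\Xx$ which first appears outside the relevant interval; compare \cite[Proposition 8.2.1]{book} and \cite[\S10.1]{IS}. The following property rules this out.

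\begin{dfn}
An interval $[\gamma,\delta]_\Xx$ is \textbf{tight} iff every extender $G$ used along it is followed, within the interval, by an extender with critical point $\lambda(G)$.
\end{dfn}

Singletons are tight. Concatenations and final segments of tight intervals are tight, as are initial segments which end at a limit node.

\begin{lem}\label{lem:first}
Let $\Pi:(\Ww,\zeta+1)\emb\Xx$ with $I_\zeta$ tight, and let $\ex^\Ww_\zeta\ins K\pins\dom(\om_\zeta)$. Let $\eta$ be least such that $\om_\zeta(K)\ins M^\Xx_\eta$. Then $\eta\in I_\zeta$, the interval $[\gamma_\zeta,\eta]_\Xx$ is tight, and $\pi_\zeta^\eta$ agrees with $\om_\zeta$ on $K\cup\{K\}$.
\end{lem}

\begin{proof}
Let $\eta'\in I_\zeta$ be least such that either $\eta'=\delta_\zeta$, or the next extender on $I_\zeta$ has critical point above the height of $\pi_\zeta^{\eta'}(K)$. Then $\pi_\zeta^{\eta'}$ and $\om_\zeta$ agree on $K\cup\{K\}$. Let $o$ be the height of $\om_\zeta(K)$. By the minimality of $\eta'$, each $G$ used on $(\gamma_\zeta,\eta']$ has $\lambda(G)\leq o$. There is no last such $G$, since by tightness the next critical point would be $\lambda(G)\leq o$. So $\eta'=\gamma_\zeta$ or $\eta'$ is a limit, and $[\gamma_\zeta,\eta']$ is tight.

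Every extender used in $\Xx$ before $\eta'$ has index $\leq o$. If $\eta'>\gamma_\zeta$ this follows from the bound on $\lambda(G)$, and if $\eta'=\gamma_\zeta$ it follows from (E2). So no model before $\eta'$ has $\om_\zeta(K)$ as a segment, and $\eta=\eta'$.
\end{proof}

\subsection{Normal realization}\label{subsec:nr}

Let $\Sigma$ be one of the $\Sigma_i$, let $\Tt$ be via $\Sigma$ of successor length $<\Omega$, and let $(N,k)\ins(M^\Tt_\infty,\deg^\Tt(\infty))$. The tail $\Sigma_{\Tt,N,k}$ acts on a $k$-maximal tree $\Uu$ on $N$ as follows. Lift $\Uu$ by the identity to a tree $\Uu^+$ on $M^\Tt_\infty$, as in \cite[Lemma 9.8]{IS}, and follow the strategy $\Upsilon^\Sigma_\Tt$ of \cite[\S9.1.1]{IS}. If $\Uu$ drops in model at a node then so does $\Uu^+$.

Let $\Uu$ be via the tail, with models $M_\alpha$, extenders $E_\alpha$ and degrees $n_\alpha$. For each $\alpha$ the construction gives a tree $\Ww_\alpha$ via $\Sigma$ of successor length (called $\Xx^\alpha$ in \cite{IS}), nodes $\lambda^\alpha\leq\zeta^\alpha$ of $\Ww_\alpha$, and an $n_\alpha$-lifting map
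\[\varrho_\alpha:M_\alpha\to K_\alpha,\qquad (K_\alpha,n_\alpha)\ins(M^{\Ww_\alpha}_\infty,\deg^{\Ww_\alpha}(\infty)).\]
Here we have composed the map for $\Uu^+$ with the lifting map. We use the following properties; see \cite[\S9.1.1, 8.7--8.13, 9.12]{IS}.

\begin{enumerate}[label=(N\arabic*)]
\item $\Ww_0=\Tt$, $K_0=N$ and $\varrho_0=\mathrm{id}$. Let $F_\alpha=\varrho_\alpha(E_\alpha)$. Then $\zeta^\alpha$ is the least node of $\Ww_\alpha$ whose model has $F_\alpha$ on its sequence, and $\lambda^\alpha=\sup_{\beta<\alpha}(\zeta^\beta+1)$. For $\alpha'>\alpha$, the tree $\Ww_{\alpha'}$ extends $\Ww_\alpha\rest(\zeta^\alpha+1)\conc\langle F_\alpha\rangle$, and $\varrho_{\alpha'}$ agrees with $\varrho_\alpha$ on $\lambda(E_\alpha)$.

\item Let $\beta=\pred^\Uu(\alpha+1)$ and $\xi=\pred^{\Ww_{\alpha+1}}(\zeta^\alpha+1)$. Then $\lambda^\beta\leq\xi\leq\zeta^\beta$. If $\Ww_{\alpha+1}$ does not drop in model at $\zeta^\alpha+1$, then $\Uu^+$ does not drop in model at $\alpha+1$.

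Suppose that $\xi$ is the last node of $\Ww_\beta$, or that $F_\alpha$ is not total over $\ex^{\Ww_\beta}_\xi$. Then $\xi=\zeta^\beta$, and $\zeta^\alpha+1$ is the last node of $\Ww_{\alpha+1}$. Writing $i^*$ for the ultrapower map at that node and $M^*=M^{*\Uu}_{\alpha+1}$, we have $K_{\alpha+1}=i^*(\varrho_\beta(M^*))$ and $\varrho_{\alpha+1}\circ i^{*\Uu}_{\alpha+1}=i^*\circ\varrho_\beta\rest M^*$.

\item Suppose $\beta<^\Uu\alpha$ and $\Uu^+$ does not drop in model on $(\beta,\alpha]$. Then there is $\Xi_{\beta\alpha}:\Ww_\beta\emb\Ww_\alpha$, whose last interval ends at the last node, and whose last map $\psi=\om_\infty$ satisfies $\psi(K_\beta)=K_\alpha$ and $\psi\circ\varrho_\beta=\varrho_\alpha\circ i^\Uu_{\beta\alpha}$. These embeddings commute. There is a node $\xi_{\beta\alpha}\geq\lambda^\beta$ such that $\Xi_{\beta\alpha}$ has the form required in Lemma \ref{lem:factor}, with $\xi=\xi_{\beta\alpha}$ and $\xi'=\lambda^\alpha$. In the situation of (N2), if $\Xi_{\beta,\alpha+1}$ exists then $\xi_{\beta,\alpha+1}=\xi$, and $\delta_\eps=\eps$ for $\eps<\xi$.

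\item Let $\eta\leq\lh(\Uu)$ be a limit, and let $\Xx_\eta=\bigcup_{\alpha<\eta}\Ww_\alpha\rest(\lambda^\alpha+1)$, a tree of length $\lambda^\eta$. Let $d$ be a cofinal branch of $\Uu\rest\eta$ on which $\Uu^+$ does not drop in model beyond $\beta\in d$. The nodes $\xi_{\beta\alpha}$ are non-decreasing in $\alpha\in d$; let $\xi$ be their supremum. Then $d$ determines a cofinal branch $c$ of $\Xx_\eta$, as follows.
\begin{enumerate}[label=--]
\item If the supremum is attained, $c$ contains $\lambda^\alpha$ for all large $\alpha\in d$.
\item Otherwise, $c$ is generated by the eventual values of $\gamma_\eps^{\Xi_{\beta\alpha}}$, for $\eps<^{\Ww_\beta}\xi$.
\end{enumerate}
If $\Sigma(\Xx_\eta)=c$ then the tail chooses $d$. If $\eta<\lh(\Uu)$ and $d=[0,\eta)_\Uu$, then $c$ is the branch of $\Ww_\eta$ to $\lambda^\eta$, $\xi_{\beta\eta}=\xi$, and below $\xi$ the intervals of $\Xi_{\beta\eta}$ are the eventual values of those of $\Xi_{\beta\alpha}$.
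\end{enumerate}

\section{Robust systems}\label{sec:sys}

A system is an abstract version of the construction to be carried out in \S\ref{sec:con}. Its trees are not required to be via the $\Sigma_i$. This is because in \S\ref{sec:branch} we will have to use systems which only resemble the true one.

\begin{dfn}
A \textbf{record} is a sequence $r=\langle\Yy^i,s^i\rangle_{i\in I}$, where $\Yy^i$ is a tree on $P_i$ of successor length, and $s^i$ is a sequence of nodes of $\Yy^i$ of length $<\theta^+$. We write $r'<r$ iff each tree of $r'$ is a proper initial segment of the corresponding tree of $r$.

Given tree embeddings $\Pi^i$ into trees $\Xx^i$ on $P_i$, defined at least through nodes $\zeta^i<\theta^+$, their \textbf{record at $\langle\zeta^i\rangle$} consists of the trees $\Xx^i\rest(\delta_{\zeta^i}+1)$ and the sequences $\langle\delta_\eps\rangle_{\eps\leq\zeta^i}$.

A \textbf{labelling} is a function $\tau$ from a $<$-downward closed set of records to subsets of $\om\times H_{\theta^+}$. The \textbf{trace} of $r$ is the pair $t(r)=(r,\tau\rest\{r':r'<r\})$. Two labels \textbf{agree on $z$} iff they have the same intersection with $\om\times z$.
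\end{dfn}

Eventually the label of $r$ will be the $\Sigma_1$ type of its trace. For now labels are arbitrary.

\begin{dfn}\label{dfn:robust}
Let $N$ be active and $\kappa=\crit(F^N)$. For $i\in I$, let $\Tt^i$ be a tree on $P_i$ with $N\ins M^{\Tt^i}_\infty$, using only extenders of index $<\OR^N$. Let $\tau$ be a labelling defined on all records whose trees are initial segments of the $\Tt^i$. We say that $N$ is \textbf{robust} (for these trees and $\tau$) iff the following two conditions hold.

First, for each $i$, $\kappa$ is a limit node of $\Tt^i$ with $\delta(\Tt^i\rest\kappa)=\kappa$, and in $\Tt^i\conc\langle F^N\rangle$ the extender $F^N$ is applied to the model at node $\kappa$, with no drop in model and with wellfounded ultrapower.

Second, let $z$ be small, let $\Ww^i$ be small trees of length $\zeta^i+2$, and let $\Pi^i:\Ww^i\emb\Tt^i\conc\langle F^N\rangle$ be such that $\delta_{\zeta^i}$ is the last node of $\Tt^i$. Then there are $\Theta^i:\Ww^i\emb\Tt^i\rest(\kappa+1)$ such that:
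\begin{enumerate}[label=(\roman*)]
\item the last interval of $\Theta^i$ is tight and ends at $\kappa$,
\item if $\delta_\eps^{\Pi^i}<\kappa$ then $\delta_\eps^{\Theta^i}=\delta_\eps^{\Pi^i}$,
\item for $i,j\in I$ and ordinals $x\in\ex^{\Ww^i}_{\zeta^i}$ and $y\in\ex^{\Ww^j}_{\zeta^j}$, if $\om^{\Pi^i}_{\zeta^i}(x)=\om^{\Pi^j}_{\zeta^j}(y)$ then $\om^{\Theta^i}_{\zeta^i}(x)=\om^{\Theta^j}_{\zeta^j}(y)$, and
\item the records of $\langle\Pi^i\rangle$ and $\langle\Theta^i\rangle$ at $\langle\zeta^i\rangle$ have labels which agree on $z$.
\end{enumerate}
\end{dfn}

\begin{dfn}\label{dfn:system}
A \textbf{system} $\CC$ consists of a wellordered set of pairs $(N,k)$ with $k<\om$, called \textbf{levels}; for each level and each $i$, a tree $\Tt^i_N$ on $P_i$ of successor length; and a labelling $\tau$ of all records whose trees are initial segments of the trees of some level. We require:
\begin{enumerate}[label=(S\arabic*)]
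\item $(N,k)$ is an initial segment of the last model and degree of $\Tt^i_N$, and every extender used in $\Tt^i_N$ has index $\leq\OR^N$.

\item If $(N,k+1)$ is a level, there is an earlier level $(N',k)$ with $N=\core_{k+1}(N')$ such that either $N'=N$, or the following holds for every $i$. The tree $\Tt^i_{N'}$ properly extends $\Tt^i_N$ and has last model $N'$. The last node $\eta$ of $\Tt^i_N$ is on the main branch of $\Tt^i_{N'}$. The first extender used on $[\eta,\infty]$ is applied to $N$, there is no later drop in model, and the resulting map $N\to N'$ is the core embedding, with critical point $\geq\rho_{k+1}^N$.

\item Let $(N,k)$ be a level and $K\pins N$, where $\rho_\om^K$ is a cardinal of $N$ and $\rho_\om^K\leq\rho_k^N$. Then there is an earlier level $(K,j)$ with $\rho_j^K=\rho_\om^K$, and $\Tt^i_K$ is the shortest initial segment of $\Tt^i_N$ whose last model has $K$ as a segment.

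\item If $(N,0)$ is a level and $N$ is active, then $N$ is robust.

\item The intervals $[\eta,\infty]$ in (S2) are tight.
\end{enumerate}
\end{dfn}

If $(N,k)$ is a level and $G$ is used in $\Tt^i_N$, then by (S1) and (F1),
\begin{equation}\label{eq:rho}
\lambda(G)<\rho_k^N.
\end{equation}
For if $N$ is a proper segment of the last model, then $\ind(G)\leq\OR^N$ is a cardinal of that model, so $\ind(G)\leq\rho_\om^N$.

As in a background construction, every extender on a level can be traced back to a robust one. The following definition does not use (S5).

\begin{dfn}\label{dfn:res}
Let $(N,k)$ be a level and $E\in\es_+^N$. The \textbf{resurrection} of $E$ is a sequence of levels $(N_l,k_l)$ and extenders $E^l\in\es_+^{N_l}$, for $l\leq l^*$, beginning with $(N,k)$ and $E$.

If $E^l\neq F^{N_l}$, let $K$ be the largest proper member of the dropdown sequence of $(N_l,E^l)$; so $\rho_\om^K$ is a cardinal of $N_l$. If $K$ is defined and $\rho_\om^K\leq\rho_{k_l}^{N_l}$, we \textbf{cut}: the next level is the least one given by (S3) for $K$, and $E^{l+1}=E^l$. If we do not cut and $k_l>0$, we \textbf{uncore}: the next level is the least one given by (S2), and $E^{l+1}$ is the image of $E^l$ under the core embedding. Otherwise we stop.

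The levels descend, so the process stops. At the end, $k_{l^*}=0$ and $E^{l^*}=F^{N_{l^*}}$, so $N_{l^*}$ is robust. Let $\res_l$ be the composition of the core embeddings used before stage $l$, restricted at each cut. It maps a segment of $N$ into $N_l$.

An ordinal $\mu<\lambda(E^l)$ is \textbf{settled at $l$} iff $\mu<\rho_{k_l}^{N_l}$ and $\rho_\om^{K'}>\mu$ whenever $N_l|\ind(E^l)\ins K'\pins N_l$.
\end{dfn}

\begin{lem}\label{lem:settled}
If $\mu$ is settled at $l$, then it is settled at all later stages, and all core embeddings used from stage $l$ on have critical point $>\mu$.
\end{lem}

\begin{proof}
When we uncore, the critical point is at least $\rho_{k_l}^{N_l}>\mu$, cardinals are preserved, and $\rho_{k_{l+1}}^{N_{l+1}}\geq\rho_{k_l}^{N_l}$. When we cut to $K$, we have $\rho_{k_{l+1}}^K=\rho_\om^K>\mu$.
\end{proof}

\section{The comparison}\label{sec:con}

\subsection{The construction}

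Call a set \emph{closed} iff it is transitive and closed under $\theta$-sequences. A \emph{c-formula} is a $\Sigma_1$ formula of the language of set theory expanded by a predicate for the closed sets. A closed model of $\ZFC^-$ computes this predicate correctly, so c-formulas are upward absolute from such models. The \emph{type} of $t$ is the set of pairs $(\varphi,y)$ such that $\varphi$ is a c-formula, $y$ is small, and $\varphi(t,y)$ holds. By recursion on $<$, define $\tau_0$ on the records in $H_\Omega$ by
\[\tau_0(r)=\text{the type of }(r,\tau_0\rest\{r':r'<r\}).\]

Say that side $i$ \emph{reaches} $(N,k)$ iff $(N,k)$ is an initial segment of the last model and degree of some tree via $\Sigma_i$ of successor length $<\Omega$. There is then a unique shortest such tree, $\Tt^i_N$. It is formed by iterating away least disagreements with $N$, and it satisfies (S1). If $K\ins N$ then $\Tt^i_K$ is an initial segment of $\Tt^i_N$. Say that side $i$ is \emph{exhausted} at $(N,k)$ iff $(N,k)$ is exactly the last model and degree of $\Tt^i_N$, and the main branch does not drop in model or degree.

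We define premice $\Nn_\nu$, for $\nu<\Omega$. The levels are the pairs $(\core_k(\Nn_\nu),k)$, ordered lexicographically by $(\nu,k)$ at their first occurrence. Each level will be reached by every side. We stop at the first level at which some side is exhausted. Let $\Nn_0=(V_\om,\in)$.

Suppose that $(N,k)$ is a level at which no side is exhausted. If $(N,k)$ lies strictly below the last model and degree of $\Tt^i_N$, then $N$ is $(k+1)$-sound and side $i$ reaches $(N,k+1)$. Otherwise the main branch of $\Tt^i_N$ drops, so by (F1), $N$ is not $(k+1)$-sound. Hence all sides fall under the same case. In the second case, let $\eps+1$ be the last drop on the main branch of $\Tt^i_N$ and let $\eta$ be its predecessor. By (F1), $\core_{k+1}(N)=M^*_{\eps+1}$, and $(\core_{k+1}(N),k+1)$ is reached by the initial segment of length $\eta+1$. This is the shortest such tree, as $\ex_\eta\ins M^*_{\eps+1}$. So in both cases the next level is reached by all sides, and (S2) holds.

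Suppose we pass through all the levels belonging to $\Nn_\nu$. Each nontrivial coring shortens the trees, so $\core_k(\Nn_\nu)$ has an eventual value $C_\nu$. It is a proper segment of the last model on every side, since degrees are finite. Put $\rho_\nu=\rho_\om^{C_\nu}$ and $\Nn_{\nu+1}=\mathcal J(C_\nu)$.

For $\nu<\xi$, call $\nu$ \emph{$\xi$-stable} iff $\rho_\nu\leq\rho_{\nu'}$ for all $\nu'\in[\nu,\xi)$. Such ordinals are cofinal in $\xi$. For limit $\xi$, let $\Nn^-_\xi$ be the passive premouse which is the union of the $C_\nu$ for $\xi$-stable $\nu$. These form an increasing chain, by Lemma \ref{lem:stable} below. If there is an active $N$ with $N^{\mathrm{pv}}=\Nn_\xi^-$, such that every side reaches $(N,0)$ and $N$ is robust for the trees $\Tt^i_N$ and $\tau_0$, let $\Nn_\xi=N$. Otherwise let $\Nn_\xi=\Nn_\xi^-$.

Every side reaches $(\Nn_\xi^-,0)$. To see this, take the union of the trees $\Tt^i_{C_\nu}$ for $\xi$-stable $\nu$, and add the branch given by $\Sigma_i$ if the union has limit length. If the last model is active at the height of $\Nn_\xi^-$, use that extender. This also shows that there is at most one candidate for $N$.

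The next lemma is the usual bookkeeping for such constructions, as in \cite[\S11]{fsit}.

\begin{lem}\label{lem:stable}
The map $\nu\mapsto C_\nu$ is an order preserving bijection between the $\xi$-stable ordinals and those $K\pins\Nn_\xi$ for which $\rho_\om^K$ is a cardinal of $\Nn_\xi$.
\end{lem}

\begin{proof}
By induction on $\xi$. Let $\nu'$ be $\xi$-stable. The core embeddings leading from $C_{\nu'}$ to $\Nn_{\nu'}$ are iteration maps with critical points $\geq\rho_{\nu'}$. So these two premice have the same cardinals $\leq\rho_{\nu'}$, and the same proper segments projecting to $\leq\rho_{\nu'}$. By induction, the proper segments of $C_{\nu'}$ whose projectum is a cardinal of $\mathcal J(C_{\nu'})$ are therefore the $C_\nu$ such that $\nu$ is $\nu'$-stable and $\rho_\nu\leq\rho_{\nu'}$. These $\nu$ are just the $\xi$-stable ordinals below $\nu'$. Taking $\nu'=\xi-1$ gives the successor case, and letting $\nu'$ tend to $\xi$ gives the limit case.
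\end{proof}

Let $(N,k)$ be a level belonging to $\Nn_\xi$ and let $K$ be as in (S3). Then $K\pins\Nn_\xi$ and $\rho_\om^K$ is a cardinal there, so $K=C_\nu$ for some $\nu<\xi$. This gives (S3), and (S4) holds by construction.

\begin{lem}\label{lem:stop}
The construction stops at some stage $<\Omega$.
\end{lem}

\begin{proof}
Suppose not. Then $\Nn=\Nn^-_\Omega$ has height $\Omega$. The union of the trees $\Tt^i_K$, for $K\pins\Nn$, has length $\Omega$, because $|P_i|<\Omega$. Extend it by $\Sigma_i$ to a tree $\Tt^i$ of length $\Omega+1$.

Let $\chi$ be large and regular. Take $X\prec H_\chi$ of size $<\Omega$, closed under $\theta$-sequences and containing $\tau_0$ and $\langle\Tt^i\rangle_{i\in I}$, with $\kappa=X\cap\Omega\in\Omega$. Then $H_{\theta^+}\subseteq X$. As in the proof of the comparison lemma, $\kappa=\delta(\Tt^i\rest\kappa)$ lies on the main branch of $\Tt^i$, there is no drop beyond $\kappa$, and $i^{\Tt^i}_{\kappa\Omega}$ agrees with the uncollapse map of $X$. So it has critical point $\kappa$ and sends $\kappa$ to $\Omega$.

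Let $\eps_i+1$ be the successor of $\kappa$ on this branch. The extenders $E^{\Tt^i}_{\eps_i}$ measure the same sets and are all derived from the uncollapse map. Their indices are cardinals of $\Nn$, so by the initial segment condition they are equal. Call their common value $E$, and let $N=\ex^{\Tt^i}_{\eps_i}$. Then every side reaches $(N,0)$, with $\Tt^i_N=\Tt^i\rest(\eps_i+1)$.

We claim that $N$ is robust. The first condition has just been verified. Since $\kappa$ is sent to $\Omega$, its image at each node of $[\kappa,\Omega)$ is the next critical point along the branch. Hence $[\eps_i+1,\Omega]$ is tight. Now let $z$, $\Ww^i$ and $\Pi^i$ be given as in Definition \ref{dfn:robust}. Prolong the last interval of $\Pi^i$ to $\Omega$. The result witnesses the following statement:
\begin{quote}
There are $\Theta^i:\Ww^i\emb\Tt^i$, whose last intervals are tight and end at $\Omega$, and which satisfy (ii)--(iv).
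\end{quote}
Clauses (ii)--(iv) refer to the $\Pi^i$ only through three parameters: the values $\delta_\eps^{\Pi^i}$ which are below $\kappa$, the set of tuples $(i,j,x,y)$ satisfying the hypothesis of (iii), and the part of one label which lies in $\om\times z$. Each is a subset of $X$ of size $\leq\theta$, so is in $X$. Hence there are witnesses $\Theta^i$ in $X$. For these, $\delta_{\zeta^i}+1<\kappa$, so the last interval passes through $\kappa$. Shortening it to end at $\kappa$ proves the claim.

Now $o=\ind(E)$ is a successor cardinal of $\Nn$. By Lemma \ref{lem:stable}, the $\Omega$-stable $\nu$ for which $C_\nu$ has height $<o$ have as their supremum a limit $\xi$, and $\Nn_\xi^-=\Nn|o=N^{\mathrm{pv}}$. By the claim, $\Nn_\xi=N$, and so $\rho_\xi\leq\lambda(E)<o$. Let $\nu\geq\xi$ have $\rho_\nu$ as small as possible. Then $\nu$ is $\Omega$-stable, so $C_\nu\pins\Nn$. But $C_\nu$ has height $\geq o$ and projects below $o$, which is a contradiction.
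\end{proof}

\subsection{Tightness}

It remains to verify (S5).

\begin{lem}\label{lem:meas}
Let $\Tt$ be a tree on $P_i$ and $G=E^\Tt_\eps$. Then $M^{*\Tt}_{\eps+1}$ has a total extender with critical point $\crit(G)$ on its sequence (possibly its active extender). Hence $M^\Tt_{\eps+1}$ has one with critical point $\lambda(G)$.
\end{lem}

\begin{proof}
Let $\mu=\crit(G)$ and $\beta=\pred^\Tt(\eps+1)$. Let $\gamma\in[\beta,\eps]$ be least such that $\es_+(M^\Tt_\gamma)$ has an extender with critical point $\mu$ which is total over $\ex^\Tt_\beta$, and let $U$ be the first such. If $\gamma=\beta$ then $U$ is on the sequence of $M^{*\Tt}_{\eps+1}$ and we are done.

So suppose $\gamma>\beta$. By minimality, $\ind(U)>\ind(E^\Tt_\beta)$, and the latter is a cardinal of $M^\Tt_\gamma$ above its $\mu^{++}$. By (F3), $U$ must be the active extender of $M^\Tt_\gamma$. Choose $\eta\geq\beta$ with $\eta+1\leq^\Tt\gamma$ and no drop in model on $(\eta+1,\gamma]$. Then $\mu<\lambda(E^\Tt_\eta)$. Also $\mu$ is in the range of $i^{*\Tt}_{\eta+1,\gamma}$, being the critical point of the active extender. It follows that $\mu<\crit(E^\Tt_\eta)$. Therefore the active extender of $M^{*\Tt}_{\eta+1}$ has critical point $\mu$ and the same domain as $U$, and $\beta\leq\pred^\Tt(\eta+1)<\gamma$. This contradicts the choice of $\gamma$.
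\end{proof}

\begin{lem}\label{lem:tight}
Condition \textup{(S5)} holds. Moreover, if $(N,k)$ is a level and $\eta$ is a limit node of $\Tt=\Tt^i_N$, then there is $\gamma<^\Tt\eta$ such that $[\gamma,\eta]_\Tt$ is tight and does not drop.
\end{lem}

\begin{proof}
We first show:
\begin{quote}
$(*)$\quad If $(N,k)$ is a level and $G$ is used in $\Tt^i_N$, then no $N$-total $U\in\es_+^N$ has critical point $\lambda(G)$.
\end{quote}
Suppose $U$ is such, and let $\mu=\lambda(G)$. By \eqref{eq:rho}, $\mu$ is settled at the first stage of the resurrection of $U$. By Lemma \ref{lem:settled}, the resurrection ends with a robust $N'$ such that $\crit(F^{N'})=\mu$ and $N|\mu^{+N}\pins N'$. Since $\ind(G)=\mu^{+N}$, $G$ is also used in $\Tt^i_{N'}$. But by robustness, the extenders of $\Tt^i_{N'}$ before node $\mu$ have $\lambda$ below $\mu$, and the others have $\lambda$ above $\mu$. This proves $(*)$.

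Now let $G$ be used on an interval as in (S2), and suppose that it is not followed by an extender with critical point $\lambda(G)$. Then $\lambda(G)$ is not moved again. By Lemma \ref{lem:meas}, the last model $N'$ has a total extender with critical point $\lambda(G)$, contrary to $(*)$. So (S5) holds.

Finally let $\eta$ be a limit node. Let $G$ be used on $[0,\eta)_\Tt$ after the last drop, and suppose that the next critical point $\mu'$ exceeds $\lambda(G)$. By Lemma \ref{lem:meas}, $M^\Tt_\eta$ has a total extender with critical point $\lambda(G)$; let $U$ be the first. If $U$ is not the active extender, then $\ind(U)<\mu'$ by (F3). Then $U$ is a total extender of $N$, contrary to $(*)$. So $\lambda(G)$ is the critical point of the active extender of $M^\Tt_\eta$. At most one $G$ has this property, and any $\gamma$ beyond it and beyond the last drop works.
\end{proof}

We have therefore built a system $\CC_0$, labelled by $\tau_0$, whose trees are via the $\Sigma_i$, and at whose last level some side is exhausted.

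\section{Realizations}\label{sec:real}

For this section and the next, fix small trees $\bar\Tt^i$ via $\Sigma_i$, and a pair $(\bar N,\bar k)$ which is an initial segment of the last model and degree of each. Fix also a small $\bar k$-maximal tree $\Uu$ on $\bar N$, of limit length, which is via all of the tails $(\Sigma_i)_{\bar\Tt^i,\bar N,\bar k}$. For each $i$ we have the objects $\Ww^i_\alpha$, $\varrho^i_\alpha$, and so on, of \S\ref{subsec:nr}; these are small. We omit the superscript $i$ when treating one side at a time.

\begin{dfn}
A \textbf{realization} of a node $\alpha$ of $\Uu$ in a system $\CC$ is a pair $\Phi=((N,k),\langle\Pi^i\rangle_{i\in I})$, where $(N,k)$ is a level with $k\geq n_\alpha$, $\Pi^i:\Ww^i_\alpha\emb\Tt^i_N$, and:
\begin{enumerate}[label=(R\arabic*)]
\item On each side, the last interval ends at the last node, and $\om_\infty(K_\alpha)=N$.
\item On each side, if $\eps\geq\lambda^\alpha$ then $I_\eps$ is tight and does not drop in model. If $\eps>\lambda^\alpha$ is a successor then $I_\eps$ is a singleton.
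\item The map $\sigma^\Phi=\om_\infty\circ\varrho_\alpha:M_\alpha\to N$ is the same on all sides.
\end{enumerate}
\end{dfn}

By (R1), $\om_\infty$ is a near $\deg^{\Tt_N}(\infty)$-embedding. So on any side satisfying (R1), the map $\om_\infty\circ\varrho_\alpha$ is $n_\alpha$-lifting.

\subsection{Resurrection}

Let $\Phi=((N,k),\langle\Pi^i\rangle)$ realize $\alpha$. Form the resurrection of $\sigma^\Phi(E_\alpha)$, and let
\[\sigma_l=\res_l\circ\sigma^\Phi:D_l\to N_l,\]
where $D_l\ins M_\alpha$. These maps preserve cardinals, so the $D_l$ run downward through the dropdown sequence of $(M_\alpha,E_\alpha)$, with repetitions. The next lemma says that on each side, the tree embedding can follow the resurrection.

\begin{lem}\label{lem:res}
Fix a side, and let $\zeta=\zeta^\alpha$. For each $l\leq l^*$ there is
\[\Pi_l:(\Ww_{\alpha+1},\zeta+1)\emb\Tt_{N_l},\]
agreeing with $\Pi$ below $\zeta$, such that letting $J_l$ be its interval at $\zeta$:
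\begin{enumerate}[label=\textup{(\alph*)}]
\item $J_0=I^\Pi_\zeta$, and every $J_l$ is tight.
\item If we cut at stage $l$, then $J_{l+1}$ is an initial part of $J_l$. If we uncore nontrivially, then $J_{l+1}$ is $J_l$ followed by the interval in \textup{(S2)}. If we uncore trivially, $J_{l+1}=J_l$.
\item If $l>0$, or if $\zeta$ is the last node of $\Ww_\alpha$, then $J_l$ ends at the last node of $\Tt_{N_l}$, $\om_\zeta(\varrho_\alpha(D_l))=N_l$, and $\om_\zeta\circ\varrho_\alpha\rest D_l=\sigma_l$.
\end{enumerate}
If $\zeta$ is not the last node of $\Ww_\alpha$ then $l^*>0$. So \textup{(c)} always applies to $l^*$.
\end{lem}

\begin{proof}
Since $\zeta\geq\lambda^\alpha$, the interval $J_0$ is tight and does not drop in model. If $\zeta$ is last then (c) holds at $0$ by (R1).

Suppose $\zeta$ is not last, and let $G=E^{\Tt_N}_{\delta_\zeta}$. By (R2), $I_{\zeta+1}$ is a singleton, so by (E2), $\om_\infty$ agrees with $\om_\zeta$ on $\ex^{\Ww_\alpha}_\zeta$. Now $\ind(F_\alpha)<\ind(E^{\Ww_\alpha}_\zeta)$, and therefore
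\[\ind(\sigma^\Phi(E_\alpha))<\ind(G)\leq\OR^N.\]
So the segment $K$ of Definition \ref{dfn:res} is defined, has height below $\ind(G)$, and satisfies $\rho_\om^K\leq\lambda(G)$. By \eqref{eq:rho}, the first step is a cut. Moreover $\varrho_\alpha(D_1)\pins\ex^{\Ww_\alpha}_\zeta$, and $\om_\zeta\circ\varrho_\alpha$ agrees with $\sigma^\Phi$ on $D_1\cup\{D_1\}$.

Now consider any cut. Either by the last paragraph or by (c) at $l$, the map $\om_\zeta$ sends $\varrho_\alpha(D_{l+1})$ to $N_{l+1}$. Apply Lemma \ref{lem:first} to this segment, and shorten $J_l$ to end at the resulting node. By (S3) this is the last node of $\Tt_{N_{l+1}}$, and (a)--(c) hold at $l+1$.

Finally suppose that we uncore nontrivially at stage $l$. Prolong $J_l$ as in (b). It remains tight by (S5), and (c) is clear. We must check that a drop in model at the start of the new part is permitted. Such a drop is to $N_l$. It occurs only if $N_l$ is a proper segment of the last model of $\Tt_{N_l}$, and then $\om_\zeta$ maps $\varrho_\alpha(D_l)$ elementarily to $N_l$. As we did not cut, either $E^l=F^{N_l}$, or $\rho_\om^{N_l}$ is below the projectum of every proper segment of $N_l$ extending $N_l|\ind(E^l)$. By elementarity, $\varrho_\alpha(D_l)$ is in the dropdown sequence of $(M^{\Ww_\alpha}_\zeta,F_\alpha)$, as required.
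\end{proof}

\begin{dfn}
Let $\Phi$ realize $\alpha$ in $\CC$. For $\beta<\alpha$, let $r_\beta(\Phi)$ be the record of $\langle\Pi^i\rangle$ at $\langle\zeta^{i,\beta}\rangle$. Let $r_\alpha(\Phi)$ be the record of $\langle\Pi^i_{l^*}\rangle$ at $\langle\zeta^{i,\alpha}\rangle$. For $\beta\leq\alpha$, let $t_\beta(\Phi)$ be the trace of $r_\beta(\Phi)$ in $\CC$.

Let $\Phi,\Psi$ realize $\beta<^\Uu\alpha$ in $\CC$. We write $\Phi\prec\Psi$ iff $t_{\beta'}(\Phi)=t_{\beta'}(\Psi)$ for all $\beta'<\beta$, and either
\begin{enumerate}[label=--]
\item the level of $\Psi$ is earlier than that of $\Phi$, or
\item the levels are equal, and on every side $\Xi_{\beta\alpha}$ exists and $\Pi^\Psi\circ\Xi_{\beta\alpha}=\Pi^\Phi$.
\end{enumerate}
\end{dfn}

The relation $\prec$ is transitive. If $\beta'<\beta$ then $t_{\beta'}(\Phi)$ is obtained from $t_\beta(\Phi)$ by restriction.

\subsection{Successor steps}

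The following lemma is the heart of the proof. Note that the two given realizations may lie in different systems.

\begin{lem}\label{lem:step}
Let $\beta=\pred^\Uu(\alpha+1)$ and let $z$ be small. Let $\Phi$ realize $\beta$ in $\CC$ and $\Phi'$ realize $\alpha$ in $\CC'$, and suppose $t_\beta(\Phi)=t_\beta(\Phi')$. Then there is a realization $\Psi$ of $\alpha+1$ in $\CC$ such that $\Phi\prec\Psi$, and the label of $r_\alpha(\Psi)$ in $\CC$ agrees on $z$ with the label of $r_\alpha(\Phi')$ in $\CC'$.
\end{lem}

\begin{proof}
Let $\kappa=\crit(E_\alpha)$, $M^*=M^{*\Uu}_{\alpha+1}$ and $n=n_{\alpha+1}$. On each side let $\xi$ be as in (N2). We use $\Pi,N_l,k_l,\sigma_l,D_l,\Pi_l,J_l$ for the objects associated to $\Phi$, and so to the resurrection of $\sigma^\Phi(E_\beta)$.

\medskip\noindent\emph{Reflection.}
Let $N'$ be the robust premouse at the end of the resurrection for $\Phi'$, and let $\kappa^*=\crit(F^{N'})$. On each side, the last embedding given by Lemma \ref{lem:res} for $\Phi'$ sends $F_\alpha$ to $F^{N'}$. By (E3) it extends to
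\[\Pi':\Ww_{\alpha+1}\rest(\zeta^\alpha+2)\emb\Tt_{N'}\conc\langle F^{N'}\rangle,\]
where $\Tt_{N'}$ is the tree from $\CC'$. By robustness, $F^{N'}$ is applied at node $\kappa^*$ with no drop in model. So by (E1), $\kappa^*$ lies in the interval of $\xi$, and
\begin{equation}\label{eq:dom}
\dom(\pi_\xi^{\kappa^*})=M^{*\Ww_{\alpha+1}}_{\zeta^\alpha+1}.
\end{equation}

We have $\xi\leq\zeta^\beta$ and $t_\beta(\Phi)=t_\beta(\Phi')$. So $\Pi'$ agrees with $\Pi_{l^*}$ through $\zeta^\beta$, and their target trees agree through node $\kappa^*$. Since $\kappa<\lambda(E_\beta)$, (N1) and (E2) also give $\sigma_{l^*}(\kappa)=\kappa^*$.

Apply the robustness of $N'$ to $z$ and the embeddings $\Pi'$. On each side we obtain
\[\Theta:\Ww_{\alpha+1}\rest(\zeta^\alpha+2)\emb\Tt_{N_{l^*}}\rest(\kappa^*+1),\]
with tight last interval ending at $\kappa^*$. For $\eps<\xi$ we have $\delta_\eps^{\Pi'}<\kappa^*$. So by (ii), $\Theta$ agrees with $\Pi$ below $\xi$, and has the same $\gamma_\xi$ and $\pi_\xi$.

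Let $r$ be the record of the embeddings $\Theta$ at the nodes $\zeta^\alpha$. Then $r<r_\beta(\Phi)$, so $r$ has the same label in $\CC$ as in $\CC'$. By (iv), this label agrees on $z$ with that of $r_\alpha(\Phi')$. It therefore suffices to extend the $\Theta$'s, changing nothing through $\zeta^\alpha$, to a realization $\Psi\succ\Phi$.

\medskip\noindent\emph{The level.}
Let $l$ be least such that $\sigma_l(\kappa)$ is settled at $l$. That is, $E_\alpha$ is total over $D_l$ and $\sigma_l(\kappa)<\rho_{k_l}^{N_l}$. This does not depend on the side. We claim that $D_l=M^*$ and $k_l\geq n$.

Let $l_0$ be least with $D_{l_0}=M^*$; so $l_0\leq l$. Then $\sigma_{l_0}$ is $n$-lifting and $k_{l_0}\geq n$. For if $l_0=0$ then $k_0\geq n_\beta\geq n$. And if $l_0>0$ then we have just cut, so $\sigma_{l_0}$ is elementary and
\[\rho_{k_{l_0}}^{N_{l_0}}=\rho_\om^{N_{l_0}}\leq\sigma_{l_0}(\kappa)<\rho_n^{N_{l_0}}.\]
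Now suppose $l_0\leq l'<l$, $D_{l'}=M^*$, $k_{l'}\geq n$ and $\sigma_{l'}$ is $n$-lifting. Then $\rho_{k_{l'}}^{N_{l'}}\leq\sigma_{l'}(\kappa)<\rho_n^{N_{l'}}$, so $k_{l'}>n$. Since $E_\alpha$ is total over $M^*$, we do not cut at $l'$. So we uncore, and the same hypotheses hold at $l'+1$. This proves the claim. The level of $\Psi$ will be $(N_l,k_l)$.

By Lemma \ref{lem:settled}, $\sigma_l(\kappa)=\kappa^*$, and the core embeddings used from stage $l$ on have critical points $>\kappa^*$. Recall that $\delta(\Tt_{N_{l^*}}\rest\kappa^*)=\kappa^*$. Work backward from $l^*$ to $l$. A cut passes to an initial segment of the tree, and an uncoring extends the tree at a node to which an extender with critical point $>\kappa^*$ is applied, hence at a node $\geq\kappa^*$. It follows that $\Tt_{N_l}$ and $\Tt_{N_{l^*}}$ agree through node $\kappa^*$, and that $\kappa^*\in I_\xi^{\Pi_l}$. In particular, $\Theta$ maps into $\Tt_{N_l}$.

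\begin{description}[style=unboxed,leftmargin=0pt]
\item[Case 1: $l=0$.]
Then $\kappa^*\in I_\xi^\Pi$. By (R2), this interval is tight and does not drop in model. By \eqref{eq:dom}, $\Ww_{\alpha+1}$ does not drop in model at $\zeta^\alpha+1$. So $\Xi_{\beta,\alpha+1}$ exists, by (N2) and (N3).

Prolong the last interval of $\Theta$ from $\kappa^*$ to $\delta_\xi^\Pi$, and apply Lemma \ref{lem:factor}. We get $\Theta:\Ww_{\alpha+1}\emb\Tt_{N_0}$ with $\Theta\circ\Xi_{\beta,\alpha+1}=\Pi$. Condition (R2) holds, since the interval of $\lambda^{\alpha+1}$ is a concatenation of tight intervals without drops in model, and later intervals are those of $\Pi$ beyond $\xi$. By (N3), (R1) holds, and
\begin{equation}\label{eq:comm}
\om_\infty^\Theta\circ\varrho_{\alpha+1}\circ i^{*\Uu}_{\alpha+1}=\sigma_l.
\end{equation}

\item[Case 2: $l>0$.]
We first check that the second paragraph of (N2) applies. Otherwise $\xi$ is not last in $\Ww_\beta$, and $F_\alpha$ is total over $\ex^{\Ww_\beta}_\xi$. Then $\varrho_\beta(\kappa)<\lambda(E_\xi^{\Ww_\beta})$, and $F_\alpha$ is total over $M_\infty^{\Ww_\beta}$. So $E_\alpha$ is total over $M_\beta$, and by (E2) and \eqref{eq:rho}, $\sigma_0(\kappa)<\rho_{k_0}^{N_0}$. This gives $l=0$, a contradiction. So $\xi=\zeta^\beta$, $\kappa^*\in J_l$, and $\zeta^\alpha+1$ is the last node of $\Ww_{\alpha+1}$.

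Next, $J_l$ does not drop in model beyond $\kappa^*$. For by Lemma \ref{lem:res}, such a drop would be to some $N_{l'}$ with $l'<l$, and $\varrho_\beta(D_{l'})$ would be a proper segment of $\dom(\pi_\xi^{\kappa^*})$, mapped elementarily to $N_{l'}$. By \eqref{eq:dom}, $F_\alpha$ is total over that domain. So $\varrho_\beta(D_{l'})$, and all its segments extending the one with active extender $F_\beta$, have projectum above $\varrho_\beta(\kappa)$. Then $\sigma_{l'}(\kappa)$ is settled at $l'$, contrary to the choice of $l$.

So we can prolong the last interval of $\Theta$ along $J_l$ to the last node of $\Tt_{N_l}$. Then (R2) holds. By (E1),
\[\om_\infty^\Theta\circ i^{*\Ww_{\alpha+1}}_{\zeta^\alpha+1}=\om_\xi^{\Pi_l}.\]
Together with (N2) and Lemma \ref{lem:res}(c), this gives (R1) and \eqref{eq:comm}.
\end{description}

It remains to verify (R3). On each side, $\om_\infty^\Theta\circ\varrho_{\alpha+1}$ is an $n$-lifting map from $M_{\alpha+1}$ to $N_l$. By \eqref{eq:comm}, these maps agree with one another on the range of $i^{*\Uu}_{\alpha+1}$. On $\lambda(E_\alpha)$ they are given by $\om^\Theta_{\zeta^\alpha}\circ\varrho_\alpha$, by (N1) and (E2). The corresponding maps $\om^{\Pi'}_{\zeta^\alpha}\circ\varrho_\alpha$ do not depend on the side, by Lemma \ref{lem:res}(c). So by clause (iii) of robustness, neither do those for $\Theta$. Now (F2) gives (R3).

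Thus we have a realization $\Psi$. For $\beta'<\beta$ we have $\zeta^{\beta'}<\xi$, so $t_{\beta'}(\Psi)=t_{\beta'}(\Phi)$. In Case 1 the level is unchanged and $\Theta\circ\Xi_{\beta,\alpha+1}=\Pi$, and in Case 2 the level has decreased. So $\Phi\prec\Psi$.
\end{proof}

\subsection{Limit steps}

\begin{lem}\label{lem:limit}
Let $\eta\leq\lh(\Uu)$ be a limit and $d$ a cofinal branch of $\Uu\rest\eta$. Let $\langle\Phi_\alpha\rangle$ be a $\prec$-increasing sequence of realizations in $\CC$, indexed by a cofinal set of nodes $\alpha\in d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\CC=\CC_0$, then every one of the tails chooses $d$ at $\Uu\rest\eta$.
\item If $\eta<\lh(\Uu)$ and $d=[0,\eta)_\Uu$, then there is a realization $\Phi_\eta$ of $\eta$ in $\CC$ such that $\Phi_\alpha\prec\Phi_\eta$ for every index $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The levels are non-increasing, so they have a constant value $(N,k)$ from some index $\beta$ on. Fix a side. Write $\Pi^\alpha$ for the embedding of $\Phi_\alpha$ on that side, and let $\xi$ and $c$ be as in (N4). The restrictions of the $\Pi^\alpha$ below $\lambda^\alpha$ cohere, so their union is a tree embedding $\Theta:\Xx_\eta\emb\Tt_N$. Let $\gamma^*=\sup_\eps\gamma^\Theta_\eps$. Recall that $\Pi^\alpha\circ\Xi_{\beta\alpha}=\Pi^\beta$.

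Suppose first that $\xi_{\beta\alpha}=\xi$ for all large $\alpha$. For such $\alpha$, $\gamma^\Theta_{\lambda^\alpha}=\gamma^{\Pi^\alpha}_{\lambda^\alpha}$ lies in $I_\xi^{\Pi^\beta}$. These nodes are cofinal in $\gamma^*$, so $\gamma^*\in I_\xi^{\Pi^\beta}$ and they lie on the branch to $\gamma^*$. Suppose instead that the supremum $\xi$ is not attained. Then $\Theta$ sends the nodes which generate $c$ to the nodes $\gamma_\eps^{\Pi^\beta}$ for $\eps<^{\Ww_\beta}\xi$, and so $\gamma^*=\gamma_\xi^{\Pi^\beta}$.

In both cases, (E3) extends $\Theta$ to $\Xx_\eta\conc c$, with last interval $\{\gamma^*\}\subseteq I_\xi^{\Pi^\beta}$. If $\CC=\CC_0$, then $\Tt_N$ is via $\Sigma_i$, so strong hull condensation gives $c=\Sigma_i(\Xx_\eta)$. By (N4), this proves (a).

For (b), prolong the last interval to $\delta_\xi^{\Pi^\beta}$ and apply Lemma \ref{lem:factor} to $\Xi_{\beta\eta}$ and $\Pi^\beta$. We obtain $\Pi^\eta:\Ww_\eta\emb\Tt_N$ with $\Pi^\eta\circ\Xi_{\beta\eta}=\Pi^\beta$. Conditions (R1) and (R2) are inherited from $\Pi^\beta$. Replacing $\beta$ with a later index $\alpha$ produces the same intervals, so also $\Pi^\eta\circ\Xi_{\alpha\eta}=\Pi^\alpha$. By (N3),
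\[\om^{\Pi^\eta}_\infty\circ\varrho_\eta\circ i^\Uu_{\alpha\eta}=\sigma^{\Phi_\alpha}\]
for all such $\alpha$, and (R3) follows.
\end{proof}

\section{Existence of a common branch}\label{sec:branch}

We continue with the notation of \S\ref{sec:real}.

\begin{tm}\label{tm:branch}
Suppose that $\lh(\Uu)$ has cofinality $\om$, and that node $0$ has a realization in $\CC_0$. Then all of the tails choose the same branch of $\Uu$.
\end{tm}

\begin{proof}
Suppose not. We will realize the nodes of $\Uu$ in a sequence of transitive models which descends infinitely often under $\in$. To realize a limit node, we must remain in one model along a tail of the branch leading to it. So we begin by deciding at which nodes to descend.

\medskip\noindent\emph{Descent nodes.}
For $\beta\leq\gamma<\lh(\Uu)$, define a set of successor ordinals $B(\beta,\gamma)\subseteq(\beta,\gamma]$, by recursion on $\gamma$. Let $B(\beta,\beta)=\emptyset$ and $B(\beta,\gamma+1)=B(\beta,\gamma)\cup\{\gamma+1\}$. If $\gamma>\beta$ is a limit, let $\beta'$ be the least node of $[0,\gamma)_\Uu$ above $\beta$, and let
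\[B(\beta,\gamma)=B(\beta,\beta')\cup\bigcup\big\{B(\pred^\Uu(\alpha+1),\alpha):\beta'<^\Uu\alpha+1<^\Uu\gamma\big\}.\]
Choose $0=\gamma_0<\gamma_1<\cdots$ cofinal in $\lh(\Uu)$, with each $\gamma_{n+1}$ a successor, and let $B=\bigcup_nB(\gamma_n,\gamma_{n+1})$.

In the limit clause, no node of $(\beta',\gamma]_\Uu$ is put into $B(\beta,\gamma)$. Every limit ordinal in $(\beta,\gamma]$ either lies on this branch segment, or lies in one of the intervals to which the recursion is applied. So by induction, $B\cap[0,\eta)_\Uu$ is bounded in $\eta$ for every limit $\eta<\lh(\Uu)$. Hence $B\cap[0,\eta)_\Uu$ is finite for every such $\eta$.

For realizations $\Phi,\Psi$ of $\beta,\alpha$ in a system, write $\Phi\ll\Psi$ iff $\Phi\prec\Psi$ and $(\beta,\alpha]_\Uu$ meets $B$. In $\CC_0$ there is no infinite $\ll$-increasing sequence. For such a sequence would give a cofinal branch of some $\Uu\rest\eta$ meeting $B$ infinitely often, which by Lemma \ref{lem:limit}(a) is chosen by every tail. This is impossible for $\eta<\lh(\Uu)$ by the last paragraph, and for $\eta=\lh(\Uu)$ by our assumption.

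In any system without such a sequence, let $|\Phi|=\sup\{|\Psi|+1:\Phi\ll\Psi\}$. If $\Phi\prec\Psi$ then $|\Psi|\leq|\Phi|$.

\medskip\noindent\emph{Worlds.}
A \emph{world} is a pair $(R,\CC)$ such that $R$ is a closed model of $\ZFC^-$, $H_{\theta^+}\in R$, $\CC\in R$ is a system with no infinite $\ll$-increasing sequence, and the label of each record $r$ of $\CC$ is the type of $t(r)$ as computed in $R$.

Since $R$ is closed, it contains all the tree embeddings of small trees into trees of $\CC$. So being a system, being a realization, the ranks $|\Phi|$, and being a world are all absolute to $R$. Define
\[\room(R,\CC)=\sup\{\room(R',\CC)+1:R'\in R\text{ and }(R',\CC)\text{ is a world}\}.\]
For all sufficiently large regular $\chi$, the pair $(H_\chi,\CC_0)$ is a world, as $H_\chi$ contains witnesses for all the relevant c-formulas. So $\CC_0$ has worlds with arbitrarily much room.

Let $S_\beta(t)$ say: there are a world $(R,\CC)$ and a realization $\Phi$ of $\beta$ in $\CC$ such that $t_\beta(\Phi)=t$ and $\room(R,\CC)\geq2\cdot|\Phi|$. A \emph{position at $\alpha$} is a triple $(R,\CC,\Phi)$ such that $(R,\CC)$ is a world, $\Phi$ realizes $\alpha$ in $\CC$,
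\[\room(R,\CC)>2\cdot|\Phi|,\]
and $R\models S_\beta(t_\beta(\Phi))$ for all $\beta<\alpha$. The inequality implies that $R\models S_\alpha(t_\alpha(\Phi))$ as well. By hypothesis there is a position at $0$.

Let $u$ be a small set coding $\theta$, $\Uu$, $B$ and all the objects of \S\ref{subsec:nr} on all sides, and let $z=\{u\}\times\lh(\Uu)$. The following statements about a trace $t$ are expressed by c-formulas with a parameter from $z$: that $S_\beta$ holds of $t$, or of the restriction of $t$ to the nodes $\zeta^\beta$; and that there is a position $(R,\CC,\Phi)$ at $\alpha+1$ with $t_\alpha(\Phi)=t$. We always apply Lemma \ref{lem:step} with this $z$.

Let $(R,\CC,\Phi)$ and $(R',\CC',\Phi')$ be positions at $\beta\leq\alpha$. We say that the second \emph{continues} the first iff $t_\beta(\Phi')=t_\beta(\Phi)$, and either $R'=R$ or $R'\in R$. This relation is reflexive and transitive.

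\begin{clm}\label{clm:descend}
Let $\alpha+1\in B$. Every position $(R,\CC,\Phi)$ at $\alpha$ is continued by a position at $\alpha+1$ whose model is an element of $R$.
\end{clm}

\begin{proof}
Let $\beta=\pred^\Uu(\alpha+1)$. In $R$, choose a world $(R_1,\CC_1)$ and a realization $\Phi_1$ witnessing $S_\beta(t_\beta(\Phi))$. Apply Lemma \ref{lem:step} to $\Phi_1$ and $\Phi$. We obtain $\Psi\succ\Phi_1$ in $\CC_1$ such that $t_\alpha(\Psi)$ in $R_1$, and $t_\alpha(\Phi)$ in $R$, satisfy the same c-formulas with parameters from $z$. In particular $R_1\models S_{\beta'}(t_{\beta'}(\Psi))$ for all $\beta'\leq\alpha$.

Since $\alpha+1\in B$, we have $|\Psi|<|\Phi_1|$, and so $\room(R_1,\CC_1)\geq2\cdot|\Psi|+2$. Choose a world $(R_2,\CC_1)$ with $R_2\in R_1$ and room $>2\cdot|\Psi|$. The facts $S_{\beta'}(t_{\beta'}(\Psi))$ are recorded in the labels of $\CC_1$, so they hold in $R_2$. Thus $(R_2,\CC_1,\Psi)$ is a position at $\alpha+1$.

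So $R_1$ satisfies that there is a position at $\alpha+1$ whose trace at $\alpha$ is $t_\alpha(\Psi)$. Transferring this c-formula back, $R$ contains a position at $\alpha+1$ whose trace at $\alpha$ is $t_\alpha(\Phi)$.
\end{proof}

\begin{clm}\label{clm:stay}
Let $\beta=\pred^\Uu(\alpha+1)$. Suppose that the position $(R,\CC,\Phi)$ at $\beta$ is continued by a position at $\alpha$. Then there is $\Psi\succ\Phi$ such that $(R,\CC,\Psi)$ is a position at $\alpha+1$.
\end{clm}

\begin{proof}
Apply Lemma \ref{lem:step} to the two positions, obtaining $\Psi$. As before, $R\models S_{\beta'}(t_{\beta'}(\Psi))$ for all $\beta'\leq\alpha$. There is enough room because $|\Psi|\leq|\Phi|$.
\end{proof}

\begin{clm}\label{clm:go}
Suppose $\beta\leq\gamma$ and $B\cap(\beta,\gamma]=B(\beta,\gamma)$. Then every position $(R,\CC,\Phi)$ at $\beta$ is continued by a position at $\gamma$. If $\gamma>\beta$ is a successor, its model can be taken to be an element of $R$.
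\end{clm}

\begin{proof}
By induction on $\gamma$. The case $\gamma=\beta$ is trivial, and the successor case follows from the induction hypothesis and Claim \ref{clm:descend}.

Let $\gamma>\beta$ be a limit, and let $\beta'$ be as in the definition of $B(\beta,\gamma)$. By induction, the given position is continued by a position $(R',\CC',\Phi_{\beta'})$ at $\beta'$. Keeping $R'$ and $\CC'$ fixed, we construct positions $(R',\CC',\Phi_\eta)$ for $\eta\in[\beta',\gamma]_\Uu$, with the $\Phi_\eta$ increasing under $\prec$.

Suppose we have the position at $\eta$, and let $\alpha+1$ be the next node on the branch. Then $B\cap(\eta,\alpha]=B(\eta,\alpha)$. So by induction the position at $\eta$ is continued by one at $\alpha$, and Claim \ref{clm:stay} gives $\Phi_{\alpha+1}$. At limits $\eta$, use Lemma \ref{lem:limit}(b). The result is a position, because the rank has not increased, and each trace $t_{\beta''}(\Phi_\eta)$ with $\beta''<\eta$ is a trace of an earlier member of the sequence.

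Finally, $\beta<\beta'$, so $t_\beta(\Phi_\gamma)=t_\beta(\Phi_{\beta'})=t_\beta(\Phi)$.
\end{proof}

Starting from a position at $0$, apply Claim \ref{clm:go} to the pairs $(\gamma_n,\gamma_{n+1})$ in turn. This produces models $R_0\ni R_1\ni R_2\ni\cdots$, a contradiction.
\end{proof}

\section{Agreement of tails}\label{sec:end}

Let $(N,k)$ be a level of $\CC_0$. A \emph{small copy} of it is the image $(\bar N,\langle\bar\Tt^i\rangle)$ of $(N,\langle\Tt^i_N\rangle)$ under the transitive collapse of some $X\prec H_\chi$ of size $\theta$, which contains these objects and includes $\theta$. By (E5) and strong hull condensation, $\bar\Tt^i$ is via $\Sigma_i$.

\begin{tm}\label{tm:agree}
Let $(N,k)$ be a level of $\CC_0$. The tails $(\Sigma_i)_{\Tt^i_N,N,k}$ are all equal. For any small copy of the level, the tails $(\Sigma_i)_{\bar\Tt^i,\bar N,k}$ are also all equal.
\end{tm}

\begin{proof}
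Suppose that one of the two statements fails, and take a disagreement $\Uu$ of least length. So $\Uu$ is via all the tails in question, and two of them choose different cofinal branches. Branches are closed, so $\lh(\Uu)$ has cofinality $\om$, and in particular is below $\Omega$.

Collapse an elementary substructure of size $\theta$ which includes $\theta$ and contains everything relevant, including the normal realizations of $\Uu$ and their branches. By (E5) and strong hull condensation, the collapsed normal realizations are via the $\Sigma_i$. So in either case we obtain a small copy of the level, and a small disagreement $\Uu$ on $\bar N$ whose length has cofinality $\om$.

Let $\pi$ be the uncollapse map associated to this small copy, and let $\Pi^i:\bar\Tt^i\emb\Tt^i_N$ be given by (E5). We claim that these form a realization of node $0$ in $\CC_0$. Conditions (R1) and (R3) hold because $\om_\infty\subseteq\pi$. The intervals at $0$ and at successors are singletons. Let $\eps$ be a limit node of $\bar\Tt^i$. By Lemma \ref{lem:tight} and elementarity, there is $\gamma<\eps$ such that $[\pi(\gamma),\pi(\eps)]$ is a tight interval of $\Tt^i_N$ which does not drop. Since $I_\eps$ is a final segment of it, (R2) holds. This contradicts Theorem \ref{tm:branch}.
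\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Take a small copy of the last level of $\CC_0$. Clauses (a) and (b) hold by elementarity, since some side is exhausted at that level. Clause (c) is Theorem \ref{tm:agree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wdj}]
Let $\theta=2^{\aleph_0}$ and let $I$ be the set of all enumerations of $M$ in ordertype $\om$. For $e\in I$, there is a unique $(m,\Omega+1)$-strategy $\Sigma_e$ with the weak Dodd-Jensen property with respect to $e$, and it has strong hull condensation; see \cite{wdj} and \cite[4.46, 4.47]{IS}.

Form $\CC_0$ for the family $\langle M,m,\Sigma_e\rangle_{e\in I}$. The construction involves no choices, so its last level is definable from $M$. Some side is exhausted there, so this level has the form $(N,m)$, and there is an $m$-embedding from $M$ to $N$. By weak Dodd-Jensen, every side is exhausted at $(N,m)$. Let $\Gamma$ be the common tail given by Theorem \ref{tm:agree}.
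\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zf}]
Let $x$ be a real coding $P_0$ and $P_1$. Let $T_i$ be a tree on $\om\times\OR$ projecting to the set of codes of countable trees via $\Sigma_i$. Let $W$ be the inner model of $\ZFC$ constructed from $x,T_0,T_1$ and the predicates ``$\alpha\in\Sigma_i(\Tt)$''. Then $\om_1^V$ is inaccessible in $W$, and the restrictions of the $\Sigma_i$ to $W$ are strategies of $W$ with strong hull condensation. Apply Theorem \ref{tm:main} in $W$, with $\theta=\om$ and $\Omega=\om_1^V$. We obtain trees $\Tt_0,\Tt_1$ which are countable in $W$, and whose tails agree in $W$.

Suppose that the tails disagree in $V$. A tree of length $\om_1$ has at most one cofinal branch, so there is a countable disagreement. It is witnessed by a real coding a tree $\Uu$, distinct cofinal branches $b_0,b_1$, and for each $i$ the normal realization of $\Uu\conc b_i$ over $\Tt_i$, the latter being via $\Sigma_i$. This is the conjunction of a $\Sigma^1_2$ condition, in a parameter from $W$, with conditions given by $T_0$ and $T_1$. So the set of witnesses is the projection of a tree on ordinals which belongs to $W$. By absoluteness of wellfoundedness, there is a witness in $W$, a contradiction.
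\end{proof}

\end{document}
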